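\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{mythm}{Theorem}[section]
\newtheorem*{mythm*}{Theorem}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylemma}[mythm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{myrem}[mythm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\mathfrak{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}

\title[Mutation via Corner Algebras]{Mutation of Species with Potential and Cluster Tilting Objects via Corner Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
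S\"oderberg, extending a theorem of Buan, Iyama, Reiten and Smith, showed that mutation of cluster tilting objects in a $2$-Calabi--Yau category over a perfect field corresponds to mutation of species with potential. He also described how the Nakayama automorphism of a self-injective Jacobian algebra changes under mutation along an orbit.

We give a short proof of both statements. The two algebras to be compared share the corner belonging to the unmutated vertices, and the other three corners can be read off from the exchange triangles. The proof uses no $2$-almost split sequences, needs the vanishing condition only at the mutated vertices, and dispenses with the mutation compatibility condition.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The mutation rule underlying the cluster algebras of Fomin and Zelevinsky \cite{FZ} has two counterparts in representation theory. One is mutation of cluster tilting objects in $2$-Calabi--Yau categories \cite{BMRRT,IY}. The other is mutation of quivers with potential, due to Derksen, Weyman and Zelevinsky \cite{DWZ}. Buan, Iyama, Reiten and Smith \cite[Theorem 5.2]{BIRS} proved that the two agree on endomorphism algebras under a homological vanishing condition, and Pressland \cite{Pre} adapted their argument to frozen Jacobian algebras. Keller and Yang \cite{KY} obtained a comparison by dg methods, which applies to the categories constructed from Ginzburg dg algebras.

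Herschend and Iyama \cite[Theorem 4.2]{HI} showed that a self-injective Jacobian algebra stays self-injective under mutation along a suitable orbit of its Nakayama permutation. Using Nguefack's theory of potentials \cite{Ngu}, S\"oderberg \cite{Sod} extended the results of \cite{BIRS} and \cite{HI} to species over a perfect field and determined the new Nakayama automorphism. The purpose of this article is to give a simpler proof of his main theorem, in the following form.

\begin{mythm*}[Theorem~\ref{thm:A}, Theorem~\ref{thm:B}]
Let $T=\bigoplus_i T_i$ be a basic cluster tilting object in a $2$-Calabi--Yau triangulated category $\cC$ over a perfect field. Suppose that $\End_\cC(T)^{op}\cong\cP(S,W)$, where $S=(D,M)$ is a species and $W$ is a reduced potential.
\begin{enumerate}
\item If there is no loop at $k$ and $T$ satisfies the vanishing condition at $k$, then
\[\End_\cC(\mu_{T_k}(T))^{op}\cong\cP(\mu_k(S,W)).\]
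\item Let $\cP(S,W)$ be self-injective, with a Nakayama automorphism $\gamma$ that preserves $D$, $M$ and $W$. Let $I$ be an orbit of the Nakayama permutation with no arrows between its vertices. Then $\cP(\mu_I(S,W))$ is self-injective, and the mutated automorphism $\mu_I(\gamma)$, whenever it is defined on this algebra, is a Nakayama automorphism.
\end{enumerate}
\end{mythm*}

The statement in \cite{Sod} has four further hypotheses, none of which we need: the vanishing condition at all other vertices, the absence of $2$-cycles at $k$, a mutation compatibility condition at $k$, and reducedness of the intermediate mutations along the orbit. That $\mu_I(\gamma)$ is defined on the Jacobian algebra is part of the set-up in \cite{Sod}. It holds if $\gamma$ preserves the trace on $D$ used to define cyclic derivatives, and hence always for the reduced trace. For other traces it can fail (Remark~\ref{rem:trace}), so part (2) covers every case in which the assertion has a meaning.

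The proofs in \cite{BIRS} and \cite{Sod} first characterise Jacobian algebras by weak $2$-almost split sequences. They then construct such a sequence for $\mu_{T_k}(T)$ at every vertex, checking exactness on both sides in cases that depend on the position of the vertex relative to $k$. We avoid both steps. Modulo the relations of the mutated species, every passage of a path through $k$ can be eliminated. Hence the two algebras in (1) agree away from $k$. The remaining relations present the other three corners as cokernels of a single matrix, apart from the division algebra at $k$, and the exchange triangles give the same presentations. This works equally well for several non-adjacent vertices at once, so part (2) needs no induction along the orbit.

Several ingredients come from earlier work. For quivers, the invariance of the corner away from $k$ is \cite[Proposition 6.1]{DWZ}, and the gluing of the exchange triangles under the vanishing condition is \cite[Theorem 4.9]{BIRS}. The comparison morphism is that of \cite{BIRS,Sod}. The averaging in Lemma~\ref{lem:equiv} is an elementary instance of the method of Balmer \cite{Bal}. The description of Nakayama automorphisms by isomorphisms $T\cong T[2]$ is from \cite{IO,Pas}, and transporting such an isomorphism along an exchange triangle is from \cite{Sod}. We prove all of these in the form needed. Apart from textbook facts, we quote only the theorem of Iyama and Yoshino that defines $\mu_{T_k}(T)$.

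\subsection{Outline}
Section~\ref{sec:prel} fixes conventions and treats triangles with an action of a semisimple algebra. Section~\ref{sec:species} recalls species and their Jacobian algebras. Part (1) of the theorem is proved in Section~\ref{sec:mutation} and part (2) in Section~\ref{sec:nakayama}.

\section{Preliminaries}\label{sec:prel}
This section fixes notation and isolates the use we make of the perfectness of the ground field.

\subsection{Conventions}
The field $\K$ is perfect and $(-)^*=\Hom_\K(-,\K)$. Modules are left modules unless stated otherwise. The category $\cC$ is $\K$-linear, triangulated, Hom-finite and Krull--Schmidt. It is $2$-Calabi--Yau, meaning that there is a functorial isomorphism $\cC(Z,Z')\cong\cC(Z',Z[2])^*$.

\emph{Morphisms in $\cC$ are composed from left to right}: $xy$ is $x$ followed by $y$. Thus the algebra $\cC(T,T)$ is the one denoted by $\End_\cC(T)^{op}$ above.

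\subsection{Equivariant Triangles}
Let $L$ be a finite dimensional semisimple $\K$-algebra. Since $\K$ is perfect, $L$ is separable. We use two standard consequences \cite[Chapters 10 and 11]{Pie}. First, a surjection of finite dimensional algebras $\Gamma\to L$ with nilpotent kernel has an algebra section. Second, there is an element $\sum_n\lambda_n\otimes\lambda_n'\in L\otimes_\K L$ with $\sum_n\lambda_n\lambda'_n=1$ and $\sum_n\lambda\lambda_n\otimes\lambda'_n=\sum_n\lambda_n\otimes\lambda'_n\lambda$ for all $\lambda\in L$.

An \emph{$L$-object} is an object $Z$ with a $\K$-algebra morphism $L\to\cC(Z,Z)$. Its shifts are again $L$-objects. A morphism $\theta$ between $L$-objects is \emph{equivariant} if $\lambda\theta=\theta\lambda$ for all $\lambda\in L$. For arbitrary $\theta$, the \emph{average} $\sum_n\lambda_n\theta\lambda'_n$ is equivariant. Averaging fixes equivariant morphisms and commutes with composition with them. A triangle of $L$-objects is equivariant if its three morphisms are.

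\begin{mylemma}\label{lem:equiv}
Every equivariant morphism is part of an equivariant triangle. Given two equivariant triangles, any compatible pair of equivariant isomorphisms between their first two terms extends to an equivariant isomorphism of triangles.
\end{mylemma}

\begin{proof}
Let $Z\xrightarrow{x}Z'\xrightarrow{y}Z''\xrightarrow{z}Z[1]$ be a triangle with $x$ equivariant. The pairs $(\lambda,q)\in L\times\cC(Z'',Z'')$ with $yq=\lambda y$ and $qz=z\lambda$ form an algebra, which surjects onto $L$ by (TR3). If $(0,q)$ and $(0,q')$ lie in it, then $q$ factors through $z$ and $q'z=0$, so $q'q=0$. Thus the surjection has a section, which gives the required action on $Z''$. For the second claim, choose a third morphism by (TR3), average it and apply the five lemma.
\end{proof}

\section{Species with Potential}\label{sec:species}
We recall the definitions of \cite{Ngu}, as used in \cite{Sod}.

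\subsection{Species}
A \emph{species} $S=(D,M)$ consists of a finite product $D=\prod_{i\in Q_0}D_i$ of finite dimensional division $\K$-algebras and a finite dimensional $D$-bimodule $M$ on which $\K$ acts centrally. The identity of $D_i$ is $e_i$, and there is an arrow $i\to j$ if $e_jMe_i\neq0$. We fix a linear form $\tr:D\to\K$, the \emph{trace}, such that $(d,d')\mapsto\tr(dd')$ is symmetric and non-degenerate. Tensor products over $D$ are written as juxtaposition.

For $x\in M$ and $\xi\in M^*$, define $\langle\xi,x\rangle$ and $\langle x,\xi\rangle$ in $D$ by
\[\tr(\langle\xi,x\rangle d)=\xi(xd),\qquad\tr(d\langle x,\xi\rangle)=\xi(dx)\qquad(d\in D).\]
These are bimodule morphisms $M^*M\to D$ and $MM^*\to D$, which identify $M^*$ with the right and the left $D$-dual of $M$. A \emph{right basis} is a family of non-zero elements $y_s$, each in some $e_iMe_j$, with $M=\bigoplus_sy_sD$. It has a dual left basis $(y_s^*)$ of $M^*$, and $\xi=\sum_s\langle\xi,y_s\rangle y_s^*$. Likewise a left basis $(x_r)$ has a dual right basis $(x_r^*)$. The \emph{Casimir elements} $\sum_sy_sy_s^*$ and $\sum_rx_r^*x_r$ are independent of the bases and commute with $D$.

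For bimodules $A$ and $B$ we identify $(AB)^*$ with $B^*A^*$ by $(\eta\xi)(xy)=\tr(\langle\xi,x\rangle\langle y,\eta\rangle)$. Then
\[\langle\eta\xi,xy\rangle=\langle\eta,\langle\xi,x\rangle y\rangle,\qquad\langle xy,\eta\xi\rangle=\langle x\langle y,\eta\rangle,\xi\rangle.\]

\subsection{Jacobian Algebras}
Let $\widehat T(S)=\prod_{n\geq0}M^n$ be the complete tensor algebra, with its adic topology. For $\omega\in(M^*)^n$, let $\partial^l_\omega$ and $\partial^r_\omega$ contract $\omega$ with the first, respectively the last, $n$ factors of a tensor. Thus $\partial^l_\omega(xp)=\langle\omega,x\rangle p$ and $\partial^r_\omega(px)=p\langle x,\omega\rangle$ for $x\in M^n$.

A \emph{potential} is an element $W\in\prod_{n\ge2}M^n$ that commutes with $D$. It is \emph{reduced} if it has no component in $M^2$. Its \emph{rotation} is the unique potential $\varepsilon W$ with $\partial^r_\xi\,\varepsilon W=\partial^l_\xi W$ for all $\xi\in M^*$. Contractions of distinct factors commute, so for $W\in M^d$ induction gives
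\begin{equation}\label{eq:rot}
\partial^r_\omega\,\varepsilon^nW=\partial^l_\omega W\qquad(\omega\in(M^*)^n,\ n\le d).
\end{equation}
Taking $n=d$ and applying $\tr$ shows that $\varepsilon^dW=W$. Put $\varepsilon_c=1+\varepsilon+\dots+\varepsilon^{d-1}$ in degree $d$. The \emph{cyclic derivatives} of $W$ are
\[\partial_\xi W=\partial^l_\xi\,\varepsilon_cW=\partial^r_\xi\,\varepsilon_cW\qquad(\xi\in M^*),\]
and $\xi\mapsto\partial_\xi W$ is a bimodule morphism. The \emph{Jacobian ideal} is the closed ideal they generate, and the quotient of $\widehat T(S)$ by it is the \emph{Jacobian algebra} $\cP(S,W)$.

\section{Mutation}\label{sec:mutation}
We describe the two kinds of mutation and then prove the first part of the main theorem.

\subsection{Mutating Cluster Tilting Objects}
An object $T$ is \emph{cluster tilting} if $\add T=\{Z\mid\cC(T,Z[1])=0\}$. Let $T=\bigoplus_iT_i$ be basic and cluster tilting, with each $T_i$ indecomposable. By \cite[Theorem 5.3]{IY} there is an indecomposable $T_k^*\notin\add T$, unique up to isomorphism, such that $\mu_{T_k}(T)=T/T_k\oplus T_k^*$ is cluster tilting. It is both the cone of a minimal left $\add(T/T_k)$-approximation of $T_k$ and the cocone of a minimal right one.

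Put $\Lambda=\cC(T,T)$, and let $S_k$ be the simple $\Lambda$-module at $k$. The \emph{vanishing condition at $k$} of \cite{BIRS} is
\[\Hom_\Lambda(\Ext^1_\Lambda(\Lambda^*,S_k),S_k)=0.\]

\subsection{Mutating Species with Potential}
Let $W$ be a reduced potential and let $I\subseteq Q_0$. Put $e=\sum_{k\in I}e_k$ and $f=1-e$. Assume that $eMe=0$, that is, there are no arrows (loops included) between vertices of $I$. Write
\[L=eD,\qquad A=Me,\qquad B=eM,\qquad\text{so that}\quad M=fMf\oplus A\oplus B.\]
Choose a left basis of $A$ and arrange it as a column $a=(a_r)$. Choose a right basis of $B$ and arrange it as a row $b=(b_s)$. The dual bases form a row $a^*$ and a column $b^*$. Each index has a vertex, determined by $a_r\in e_{i_r}A$ and $b_s\in Be_{j_s}$, and matrix entries always lie between the corresponding idempotents. Let $u=ab$ be the matrix with entries $a_rb_s\in AB$.

Replacing the summand $eW$ of $W$ by its rotation does not change the cyclic derivatives, so we may assume $W=fWf$.

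\begin{mydef}
The \emph{mutation} $\mu_I(S,W)=(S',W')$ is given by $S'=(D,M')$, where
\[M'=fMf\oplus AB\oplus A^*\oplus B^*,\qquad W'=[W]+\Delta,\qquad\Delta=a^*ub^*.\]
Here $[W]$ is $W$ with every factor $AB$ read as a single factor from $M'$.
\end{mydef}

For $I=\{k\}$ this is the (semi-)mutation $\mu_k$ of \cite{Ngu,Sod}. In general it is the composite of the $\mu_k$ for $k\in I$, since mutation at one vertex of $I$ does not affect the arrows at the others.

Write $R=\widehat T(S)$ and $R'=\widehat T(S')$, let $J$ and $J'$ be the Jacobian ideals, and put $P'=R'/J'$. The corner $E=fRf$ is the complete tensor algebra of $fMf\oplus AB$ over $fD$. We therefore regard it also as a closed subalgebra of $fR'f$.

Since $e\,\varepsilon_cW$ lies in $BEA$, there is a unique matrix $w$ over $E$ with
\[e\,\varepsilon_cW=bwa.\]
Its entries have no constant term, because $W$ is reduced. For $\lambda\in L$, define matrices $\tilde\lambda$ and $\hat\lambda$ over $D$ by $a\lambda=\tilde\lambda a$ and $\lambda b=b\hat\lambda$. They depend multiplicatively on $\lambda$. As $a^*a$, $bb^*$ and $bwa$ commute with $\lambda$, we have
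\begin{equation}\label{eq:action}
\lambda a^*=a^*\tilde\lambda,\qquad b^*\lambda=\hat\lambda b^*,\qquad\hat\lambda w=w\tilde\lambda.
\end{equation}

\begin{mylemma}\label{lem:relations}
As closed ideals, $J$ and $J'$ are generated by the elements $\partial_\xi W\in E$ for $\xi\in(fMf)^*$, together with the entries of
\[wa,\quad bw\quad\text{for }J,\qquad\qquad w+b^*a^*,\quad ub^*,\quad a^*u\quad\text{for }J'.\]
\end{mylemma}

\begin{proof}
Contracting $bwa$ on the left and on the right gives $\partial_{b_s^*}W=(wa)_s$ and $\partial_{a_r^*}W=(bw)_r$. This proves the claim for $J$.

By \eqref{eq:rot} with $n=2$, one rotation in $R'$ past a factor $AB$ equals two rotations in $R$. The rotations skipped in this way are those lying in $eRe$, so $\varepsilon_c[W]=f\,\varepsilon_cW$. Hence $\partial_\xi[W]=\partial_\xi W$ for $\xi\in(fMf)^*$, and
\[\partial_{b_s^*a_r^*}[W]=\partial^r_{a_r^*}\partial^r_{b_s^*}\varepsilon_cW=\partial^r_{a_r^*}(wa)_s=w_{sr}.\]
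Contracting $\Delta$ on the left and on the right gives $\partial_{a_r}\Delta=(ub^*)_r$ and $\partial_{b_s}\Delta=(a^*u)_s$. Finally, $\partial_\zeta\Delta=\partial^l_\zeta\varepsilon\Delta$ equals $\zeta$ for $\zeta\in B^*A^*$, because for all $x\in A$
\[\partial^r_x\partial^l_\zeta\,\varepsilon\Delta=\partial^l_\zeta\partial^l_x\Delta=\sum_s\langle\zeta,xb_s\rangle b_s^*=\partial^r_x\zeta.\]
The claim for $J'$ follows, since $(fMf)^*$ and the elements $b_s^*a_r^*$, $a_r$, $b_s$ generate the bimodule $(M')^*$.
\end{proof}

\begin{mylemma}[{compare \cite[Proposition 6.1]{DWZ}}]\label{lem:corner}
The natural map $E\to fP'f$ is surjective and vanishes on $fJf$.
\end{mylemma}

\begin{proof}
The corner $fR'f$ is the complete tensor algebra of $fMf\oplus AB\oplus B^*A^*$. Substituting $-\partial_\zeta[W]$ for $\zeta\in B^*A^*$, that is, $-w$ for $b^*a^*$, defines a continuous retraction $fR'f\to E$. It is the identity modulo $J'$, which proves surjectivity.

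We have $fRe=\sum_rEa_r$ and $eRf=\sum_sb_sE$. So $fJf$ is the closed ideal of $E$ generated by the $\partial_\xi W$ for $\xi\in(fMf)^*$ and by the entries of $wu$ and $uw$. The former lie in $J'$, and modulo $J'$ we have $wu\equiv-b^*(a^*u)\equiv0$ and $uw\equiv-(ub^*)a^*\equiv0$.
\end{proof}

\subsection{Comparing the Two Mutations}
From now on $T=\bigoplus_{i\in Q_0}T_i$ is a basic cluster tilting object with $\Lambda=\cC(T,T)=\cP(S,W)$, where $W$ is reduced. After an inner automorphism we may assume that $e_i$ is the projection onto $T_i$. For $I$ as above, put
\[V=\bigoplus_{i\notin I}T_i,\qquad X=\bigoplus_{k\in I}T_k,\qquad Y=\bigoplus_{k\in I}T_k^*,\qquad T'=V\oplus Y.\]
Part (1) of the main theorem is the case $I=\{k\}$ of the following result.

\begin{mythm}\label{thm:A}
Suppose that there are no arrows between vertices of $I$, and that $T$ satisfies the vanishing condition at every $k\in I$. Then $\cC(T',T')\cong\cP(\mu_I(S,W))$.
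\end{mythm}

Let $U=\bigoplus_rT_{i_r}$ and $U'=\bigoplus_sT_{j_s}$. They lie in $\add V$ and are $L$-objects via $\tilde\lambda$ and $\hat\lambda$. Our matrices become equivariant morphisms
\[a:U\to X,\qquad b:X\to U',\qquad w:U'\to U,\qquad\text{with}\quad wa=0,\quad bw=0.\]
As $W$ is reduced, $M\cong\rad\Lambda/\rad^2\Lambda$. Hence $a$ and $b$ induce projective covers of $(\rad\Lambda)e$ and $e\rad\Lambda$. In particular, $a$ is a minimal right and $b$ a minimal left $\add V$-approximation of $X$. We first make a good choice of exchange triangles.

\begin{myprop}[{compare \cite[Theorem 4.9]{BIRS}}]\label{prop:triangles}
Under the hypotheses of Theorem~\ref{thm:A}, there are an action of $L$ on $Y$ and equivariant triangles
\[X\xrightarrow{b}U'\xrightarrow{h}Y\to X[1],\qquad Y\xrightarrow{g}U\xrightarrow{a}X\to Y[1]\]
such that $\cC(Y,Y)=L\oplus\cC(Y,U')h$ and $hg=-w$.
\end{myprop}

\begin{proof}
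The morphisms $a$, $b$ and $w$ are direct sums indexed by $k\in I$. Moreover, for $k\neq l$ every morphism $T_k^*\to T_l^*$ will factor through $h$, since $\cC(T_k^*,T_l[1])=0$. So we may assume $I=\{k\}$, and then $L=D_k$.

\emph{Step 1: the action on $Y$.} Lemma~\ref{lem:equiv} gives equivariant triangles
\[X\xrightarrow{b}U'\xrightarrow{h}Y\to X[1],\qquad Y'\xrightarrow{g}U\xrightarrow{a}X\to Y'[1],\]
where $Y$ and $Y'$ are the object $T_k^*$ with two possibly different actions. We have $\cC(Y',U'[1])=0=\cC(X,U[1])$. So the two triangles and the Calabi--Yau property give isomorphisms of $L$-bimodules
\[\frac{\cC(Y',Y)}{\cC(Y',U')h}\cong\cC(Y',X[1])\cong\cC(X,Y'[1])^*\cong\left(\frac{\cC(X,X)}{\cC(X,U)a}\right)^{*}\cong L^*\cong L.\]
Thus $\cC(Y,U')h$ has codimension $\dim_\K L$ in the local algebra $\cC(Y,Y)$. It lies in the radical because $Y\notin\add V$, and the radical meets $L$ trivially. Hence it equals the radical and is a complement to $L$. Now average a preimage of $1\in L$ in $\cC(Y',Y)$. The result is equivariant and still maps to $1$, so it is an isomorphism. We use it to identify $Y'$ with $Y$.

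\emph{Step 2: $w=h\theta g$ for some $\theta\in\cC(Y,Y)$.} Put $v=hg$. Since $\cC(T,T[1])=0$, every morphism $Y\to T$ factors through $g$, and every morphism $T\to Y$ factors through $h$. By the first fact,
\[\cC(U,T)\xrightarrow{v\cdot}\cC(U',T)\xrightarrow{b\cdot}\cC(X,T)\to S_k^*\to0\]
begins a projective resolution of right $\Lambda$-modules. Therefore $\Ext^1_\Lambda(\Lambda^*,S_k)\cong\Ext^1_{\Lambda^{op}}(S_k^*,\Lambda)$ is the homology of $\cC(T,X)\xrightarrow{\cdot b}\cC(T,U')\xrightarrow{\cdot v}\cC(T,U)$. By the second fact, this homology is
\[N=\{n\in\cC(T,Y)\mid ng=0\}.\]
The vanishing condition thus says that $eN=e(\rad\Lambda)N=\sum_sb_sN$.

As $wa=0$, we can write $w=h'g$ with $h':U'\to Y$. Then $bh'g=bw=0$, so $bh'\in eN$. Hence $bh'=bn$ for some $n:U'\to Y$ with $ng=0$. It follows that $h'-n=h\theta$ for some $\theta$, and $w=h\theta g$. After averaging, $\theta$ is equivariant.

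\emph{Step 3: removing $\theta$.} If $\theta$ is invertible, replace the first triangle by the isomorphic one with $-h\theta$ in place of $h$, and we are done.

Otherwise $\theta$ factors through $h$, so $\theta=gzh$ for some $z:U\to U'$, and $w=vzv$. We show that then $v=0=w$. Let $\mathfrak a\subseteq\rad\Lambda$ be the ideal generated by the entries of $w$, and let $\tilde{\mathfrak a}\supseteq J$ be its preimage in $R$. The only generators of $J$ in Lemma~\ref{lem:relations} that lie in $Re$ are the entries of $wa$, and the others lie in $Rf$. So $Je$ is contained in the closed left ideal $\bigoplus_r\tilde{\mathfrak a}a_r$. Lift $v$ to a matrix over $R$ and compare coefficients of the $a_r$ in the equation $va=0$ of $\Lambda$. This shows that $v$ has entries in $\mathfrak a$. Now $w=vzv$ gives $\mathfrak a=\mathfrak a^2$, whence $\mathfrak a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
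Map $fD$, $fMf$ and $AB$ to $f\Lambda f=\cC(V,V)$ in the natural way, let $L$ act on $Y$ as in Proposition~\ref{prop:triangles}, and send
\[a^*\mapsto g,\qquad b^*\mapsto h.\]
By \eqref{eq:action} and the equivariance of $g$ and $h$, this defines a $D$-bimodule morphism $M'\to\rad\cC(T',T')$. It extends to a continuous algebra morphism $R'\to\cC(T',T')$. Since $w+hg=0$, $uh=abh=0$ and $gu=gab=0$, Lemma~\ref{lem:relations} shows that it induces
\[\Phi:P'\to\cC(T',T').\]
We check that $\Phi$ is bijective on each of the four corners.

\emph{The corner $fP'f$.} The composite $E\to fP'f\to\cC(V,V)$ is surjective with kernel $fJf$. By Lemma~\ref{lem:corner} the second map is bijective. We treat it as an identification.

\emph{The corner $eP'f$.} Its elements have the form $a^*x$ with $x:U\to V$, and $\Phi(a^*x)=gx$. Every morphism $Y\to V$ is of this form, as $\cC(X[-1],V)=0$. If $gx=0$, then $x=ay$ for some $y:X\to V$, and $y=bz$ for some $z$. So $x=uz$, and $a^*x=a^*uz=0$.

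\emph{The corners $fP'e$ and $eP'e$.} Let $(p,Z)$ be $(f,V)$ or $(e,Y)$. We have just identified $pP'f$ with $\cC(Z,V)$. So the elements of $pP'e$ have the form $\lambda+xb^*$ with $\lambda\in pL$ and $x:Z\to U'$, and $\Phi(\lambda+xb^*)=\lambda+xh$. We have
\[\cC(Z,Y)=pL\oplus\cC(Z,U')h,\]
by $\cC(V,X[1])=0$ if $Z=V$ and by Proposition~\ref{prop:triangles} if $Z=Y$. This gives surjectivity. If $\lambda+xh=0$, then $\lambda=0$ and $x=yb$ for some $y:Z\to X$. Now $y=za$ for some $z$, since $a$ is a right $\add V$-approximation and, in the case $Z=Y$, the morphism $y$ factors through $g$. So $x=zu$, and $xb^*=zub^*=0$.
\end{proof}

\section{Self-Injectivity and the Nakayama Automorphism}\label{sec:nakayama}
This section proves the second part of the main theorem.

\subsection{Nakayama Automorphisms and the Shift}
An automorphism $\gamma$ of a finite dimensional algebra $\Gamma$ is a \emph{Nakayama automorphism} if the module $\Gamma^*$ has a free generator $\varphi$ with $\gamma(x)\varphi=\varphi x$ for all $x\in\Gamma$. The opposite convention replaces $\gamma$ by $\gamma^{-1}$. This makes no difference below, as $\mu_I(\gamma^{-1})=\mu_I(\gamma)^{-1}$.

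\begin{mylemma}[{compare \cite[Proposition 3.6]{IO}, \cite[Proposition 4.3]{Pas}}]\label{lem:nakayama}
Let $\varphi:Z\to Z[2]$ be an isomorphism in $\cC$. Then $\cC(Z,Z)$ is self-injective, with the Nakayama automorphism $\gamma$ determined by
\begin{equation}\label{eq:nak}
\gamma(x)\varphi=\varphi\,x[2].
\end{equation}
If $Z$ is cluster tilting, then every Nakayama automorphism of $\cC(Z,Z)$ arises in this way.
\end{mylemma}

\begin{proof}
The bimodule $\cC(Z,Z)^*$ is isomorphic to $\cC(Z,Z[2])$, which gives the first claim. Conversely, let $\varphi$ be a free generator, so that $\cC(Z,\varphi)$ is bijective. Its cone $C$ satisfies $\cC(Z,C)=0$. Hence $C[-1]\in\add Z$, and the morphism $C[-1]\to Z$ vanishes because $\cC(Z,\varphi)$ is injective. So $\varphi$ is a split monomorphism between objects with equally many indecomposable summands, and is invertible.
\end{proof}

\subsection{Mutation Along a Nakayama Orbit}
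Let $\Lambda=\cC(T,T)=\cP(S,W)$ be self-injective. As in \cite{Sod}, let $\gamma$ be a Nakayama automorphism such that
\begin{enumerate}
\item[(A)] $\gamma(D)=D$ and $\gamma(M)=M$, so that $\gamma$ lifts to $R$;
\item[(B)] $\gamma(W)=W$.
\end{enumerate}
The Nakayama permutation $\sigma$ is given by $\gamma(e_i)=e_{\sigma(i)}$. Let $I$ be a $\sigma$-orbit with no arrows between its vertices.

Define an automorphism $\gamma'=\mu_I(\gamma)$ of $R'$ as follows. On $D$ and $E$ it equals $\gamma$. On $A^*\oplus B^*$ it is determined by $\langle\gamma'(\xi),\gamma(x)\rangle=\gamma(\langle\xi,x\rangle)$. Equivalently, as in \cite{Sod}, $\gamma\otimes\gamma'$ fixes the Casimir elements of $AA^*$ and $BB^*$. We say that $\gamma'$ is \emph{defined on $P'$} if $\gamma'(J')=J'$.

\begin{mythm}\label{thm:B}
The algebra $P'=\cP(\mu_I(S,W))$ is self-injective. If $\mu_I(\gamma)$ is defined on $P'$, which is always the case when $\tr\circ\gamma=\tr$, then it is a Nakayama automorphism of $P'$.
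\end{mythm}

\begin{proof}
If $\tr\circ\gamma=\tr$, then $\gamma'(\xi)=\xi\circ\gamma^{-1}$ for $\xi\in A^*\oplus B^*$, so $\gamma'$ respects both pairings. It therefore commutes with rotation and fixes $\Delta$. It fixes $[W]$ by (B), and so it preserves $J'$.

The vanishing condition holds at every vertex because $\Lambda^*$ is projective. So the proof of Theorem~\ref{thm:A} identifies $P'$ with $\cC(T',T')$, in such a way that $a^*=g$ and $b^*=h$. By Lemma~\ref{lem:nakayama} there is an isomorphism $\varphi:T\to T[2]$ satisfying \eqref{eq:nak}. It is a direct sum of isomorphisms $T_{\sigma(i)}\to T_i[2]$, and we write $\varphi$ for any direct sum of these.

The row $\gamma(b)$ is a right basis of $B$ with dual basis $\gamma'(b^*)$. So there is an invertible matrix $G$ over $D$ with
\[\gamma(b)=bG,\qquad b^*=G\gamma'(b^*),\qquad\widehat{\gamma(\lambda)}\,G=G\gamma(\hat\lambda)\quad(\lambda\in L),\]
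where the last equation comes from applying $\gamma$ to $\lambda b=b\hat\lambda$. Let $\lambda\in L$ act through $\gamma(\lambda)$ on the triangle $X\to U'\to Y\to X[1]$, and through $\lambda[2]$ on its double shift. Then $\varphi:X\to X[2]$ and $G\varphi:U'\to U'[2]$ are equivariant isomorphisms, and $bG\varphi=\varphi\,b[2]$. Lemma~\ref{lem:equiv} gives an isomorphism $\psi:Y\to Y[2]$ with
\begin{equation}\label{eq:psi}
\gamma(\lambda)\psi=\psi\,\lambda[2],\qquad h\psi=G\varphi\,h[2].
\end{equation}
Thus $\varphi'=\varphi\oplus\psi$ is an isomorphism $T'\to T'[2]$, and $P'$ is self-injective.

Now let $\gamma'$ be defined on $P'$. The elements $x$ with $\gamma'(x)\varphi'=\varphi'x[2]$ form a subalgebra of $P'$. It contains $fP'f$ by \eqref{eq:nak}, and it contains $L$ and the entries of $h$ by \eqref{eq:psi}. By Lemma~\ref{lem:nakayama} it remains to show that it contains the entries of $g$, that is, that
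\[d=\gamma'(g)\varphi-\psi\,g[2]:Y\to U[2]\]
is zero. Since $hg$ has entries in $fP'f$, we get
\[hd=G\bigl(\gamma'(hg)\varphi-\varphi\,(hg)[2]\bigr)=0.\]
So $d$ factors through $X[1]$. As $\cC(X[1],U[2])=0$, we conclude that $d=0$.
\end{proof}

\begin{myrem}\label{rem:trace}
The reduced trace of $D$ over $\K$ is invariant under all automorphisms, so for this choice of $\tr$ the map $\mu_I(\gamma)$ is always defined on $P'$. For an arbitrary trace it need not be.

Take $D=\mathbb Q^4$ and the oriented $4$-cycle with arrows $x_i:i\to i+1$. Let $W$ be the sum of the cycles of length $4$ based at $2$ and at $4$. Set $\tr(e_2)=2$ and $\tr(e_i)=1$ otherwise. Then $\cP(S,W)$ is the self-injective cluster-tilted algebra of type $D_4$ in which paths of length $3$ vanish. Rotation by two steps is a Nakayama automorphism satisfying (A) and (B). For $I=\{1,3\}$ the ideal $J'$ contains
\[3[x_3x_2]+2x_4^\vee x_1^\vee\qquad\text{and}\qquad3[x_1x_4]+2x_2^\vee x_3^\vee,\]
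where $(x_i^\vee)$ is the $\mathbb Q$-linear dual basis. But $\gamma'$ sends the first element to $3[x_1x_4]+4x_2^\vee x_3^\vee$, which equals $-3[x_1x_4]\neq0$ in $fP'f\cong f\Lambda f$.
\end{myrem}

\end{document}
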